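\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
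\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}

\title[Fermat exponents over totally real fields]{A polynomial bound for Fermat exponents\\ over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Fermat's Last Theorem holds over five-sixths of the real quadratic fields for every prime exponent larger than a fixed power of the discriminant. Earlier arguments give bounds that are exponential in the discriminant. The main step is a rationality theorem for Hilbert modular forms that is uniform in the base field. If a newform has small integer Hecke eigenvalues modulo a prime exceeding a fixed power of the level and the discriminant, and is residually irreducible, then it is congruent to a newform with rational eigenvalues.
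\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
Let $K$ be a totally real number field of degree $n\geq 2$, with ring of integers $\OO$ and discriminant $D$. We say that \emph{Fermat's Last Theorem holds over $K$ with exponent $p$} if
\begin{equation}\label{eq:fermat}
x^p+y^p+z^p=0,\qquad x,y,z\in K,
\end{equation}
implies $xyz=0$. One expects this for all primes $p$ beyond a bound depending only on $n$.

Jarvis and Meekin \cite{JM} extended the work of Wiles to $\Q(\sqrt2)$. Freitas and Siksek \cite{FS1} found a criterion that applies to many fields. It involves the following condition.
\begin{itemize}
\item[(U)] For all $\lambda,\mu\in\OO[1/2]^\times$ with $\lambda+\mu=1$, there is a prime $\fP$ of norm $2$ such that $\max(|v_\fP(\lambda)|,|v_\fP(\mu)|)\leq 4v_\fP(2)$.
\end{itemize}
The next statement is contained in \cite[Thms 1, 3, 4]{FS1} and their proofs.

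\begin{theorem}[Freitas--Siksek]\label{thm:FS}
If $K$ satisfies \textup{(U)}, then there is a constant $B_K$ such that Fermat's Last Theorem holds over $K$ for all primes $p>B_K$. Condition \textup{(U)} holds for $\Q(\sqrt d)$ for a set of squarefree $d\geq2$ of relative density $5/6$. It holds whenever $d\equiv3\pmod 8$ or $d\equiv 6,10\pmod{16}$.
\end{theorem}

Freitas and Kraus \cite{FK} have recently proved that such a constant exists for a set of real quadratic fields of density one.

Our subject is the size of $B_K$. The constant in Theorem \ref{thm:FS} is effective when elliptic curves over $K$ are known to be modular, but the proof makes it exponential in a power of $D$.

The principal loss occurs in a step common to most applications of the modular method. Level lowering attaches to a solution of \eqref{eq:fermat} a Hilbert newform $f$ of weight two and controlled level $\fn$. Modulo a prime above $p$, each eigenvalue $a_\fq(f)$ is congruent to an integer $b_\fq$ with $|b_\fq|\leq \N\fq+1$. If $a_\fq(f)$ is irrational, then $p$ divides the nonzero integer
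\begin{equation}\label{eq:norm}
\N_{\Q_f/\Q}\bigl(a_\fq(f)-b_\fq\bigr),
\end{equation}
where $\Q_f$ is the coefficient field. This argument goes back to Mazur (see \cite[p.~204]{Se1}). Kraus \cite{Kr} made it explicit over $\Q$, and its use over totally real fields is surveyed in \cite{KS}. The resulting bound is exponential in $[\Q_f:\Q]$. That degree is controlled only by the dimension of the space of cusp forms, which is roughly $D^{3/2}\N\fn$.

A second loss occurs in proving that the mod $p$ representation of the Frey curve is irreducible. The bounds of \cite{FS2,MJ} are exponential in the regulator and in the exponent of the class group.

\subsection{Results}
We remove both losses. Our first result replaces \eqref{eq:norm} by an argument in which the degree of $\Q_f$ plays no role. Throughout, newforms are cuspidal, of parallel weight and of trivial character. A newform is \emph{rational} if its Hecke eigenvalues lie in $\Z$.

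\begin{theoremA}
Let $n\geq2$, and let $k\geq2$ be even. There is an effective constant $C=C(n,k)$ with the following property.

Let $K$ be totally real of degree $n$ and discriminant $D$. Let $f$ be a newform over $K$ of weight $k$ and level $\fn$. Let $\fl$ be a prime of $\Q_f$ above a prime
\[
\ell>(D\,\N\fn)^{C}.
\]
Assume that $\bar\rho_{f,\fl}$ is irreducible, and that for each prime $\fq\nmid\fn\ell$ there is an integer $b_\fq$ with
\[
a_\fq(f)\equiv b_\fq \pmod{\fl},\qquad |b_\fq|\leq \N\fq^{k}.
\]
Then there is a rational newform $f_0$ of weight $k$ and level dividing $\fn$ such that $a_\fq(f_0)\equiv b_\fq\pmod\ell$ for all $\fq\nmid\fn\ell$.
\end{theoremA}

Let $E/K$ be an elliptic curve and let $\ell\geq5$. If $\bar\rho_{E,\ell}$ is unramified at $\fq\nmid\ell$, then $E$ is semistable at $\fq$, and the trace of Frobenius is the reduction of
\begin{equation}\label{eq:bq}
b_\fq=\begin{cases} a_\fq(E)&\text{if the reduction is good},\\ \pm(\N\fq+1)&\text{if it is multiplicative}.\end{cases}
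\end{equation}
Theorem A therefore has the following consequence.

\begin{corollary}\label{cor:kraus}
Let $E/K$ be an elliptic curve. Suppose that $\bar\rho_{E,\ell}$ is irreducible and arises from a newform of weight two and level $\fn$. If $\ell>(D\,\N\fn)^{C(n,2)}$, then $\bar\rho_{E,\ell}$ arises from a rational newform of weight two and level dividing $\fn$.
\end{corollary}

Our second result is the application to \eqref{eq:fermat}.

\begin{theoremB}
For each $n\geq2$ there is an effective constant $C=C(n)$ with the following property. Let $K$ be a totally real field of degree $n$ and discriminant $D$. Assume that $K$ satisfies \textup{(U)} and that all elliptic curves over $K$ are modular. Then Fermat's Last Theorem holds over $K$ for every prime exponent $p>D^{C}$.
\end{theoremB}

The modularity hypothesis is a theorem for $n=2$ \cite{FLS} and for $n=3$ \cite{DNS}. In particular, Theorem \ref{thm:FS} gives an unconditional statement.

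\begin{corollary}
There is an effective absolute constant $C$ such that, for a set of squarefree $d\geq 2$ of relative density $5/6$, Fermat's Last Theorem holds over $\Q(\sqrt d)$ for all primes $p>d^{C}$. The same conclusion holds whenever $d\equiv3\pmod8$ or $d\equiv6,10\pmod{16}$.
\end{corollary}

\begin{remark}
We have not computed the exponents $C$, and our method does not give the expected bound independent of $D$. Condition (U) fails for $d\equiv5\pmod 8$, so Theorem B does not cover the additional fields treated in \cite{FK}. Theorem A applies to every $K$.
\end{remark}

\subsection{Main ideas of the proof}
Extend the $b_\fq$ to all ideals by the Hecke relations, and let $B$ be the Fourier series with these coefficients. Then $B$ has small integer coefficients and is modular modulo $\ell$. We want a modular form in characteristic zero with the same first few Hecke eigenvalues. There are three steps.
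\begin{enumerate}
\item By the pigeonhole principle, we find a cusp form $h$ with small coefficients such that $hB$ is congruent modulo $\ell$ to a cusp form $h'$ whose first coefficients are at most $\ell/4$ in size. The congruence is then an equality for those coefficients. The cost is polynomial, because the spaces containing $h$ and $h'$ have comparable dimensions and have bases of polynomial size.
\item The quotient $h'/h$ is a meromorphic modular form. By a Sturm bound, it satisfies the Hecke relations of $B$ exactly at all small primes.
\item A meromorphic Hecke eigenform has no poles. Indeed, the Hecke relation forces a polar component to have a large stabilizer, and no hypersurface in a Hilbert modular variety has such a stabilizer.
\end{enumerate}
The first step is a form of Thue's lemma. It is in the spirit of the rationality and algebraicity criteria for integral power series in \cite{Dw,CDT}, although here there is only one congruence. The third step is related to the principle that Hecke-stable subvarieties are special \cite{EY}; we give a direct proof.

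\subsection{Plan for this paper}
We fix notation in \S\ref{sec:notation} and prove a uniform Sturm bound in \S\ref{sec:sturm}. The first and third steps occupy \S\ref{sec:mult} and \S\ref{sec:mero}. We combine them in \S\ref{sec:A} and treat the Fermat equation in \S\ref{sec:B}.

\section{Notation and preliminaries}\label{sec:notation}

Implied constants are effective. They depend only on $n$ and, when a weight $k$ has been fixed, on $k$. For a level $\fn$ we put
\[
Q:=D\,\N\fn .
\]
Since $Q\geq5$, constant factors can be absorbed into $Q^{O(1)}$.

For $X\geq2$ there are $X^{O(1)}$ ideals of norm at most $X$. By Minkowski's theorems, every ideal class contains an integral ideal of norm at most $D^{1/2}$, and $\OO$ has a $\Z$-basis whose elements have all conjugates $O(D^{1/2})$. Some combination of this basis with bounded coefficients avoids the $O(1)$ proper subfields of $K$. We may thus fix $\alpha_0\in\OO$ with $K=\Q(\alpha_0)$ and with all conjugates $O(D^{1/2})$. Put
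\begin{equation}\label{eq:P}
P(t):=\N_{K/\Q}(t+\alpha_0).
\end{equation}
This is a monic irreducible polynomial of degree $n$ with coefficients of size $D^{O(1)}$.

\begin{lemma}\label{lem:aux}
There is a prime $\fq\nmid\fn$, above a rational prime $q\leq Q^{O(1)}$, such that $K_\fq=\Q_q$.
\end{lemma}

\begin{proof}
Let $m=\N\fn\cdot|\mathrm{disc}\,P|$. For $1\leq t\leq 2n+1$, the numbers $P(mP(0)t)/P(0)$ are nonzero integers congruent to $1$ modulo $m$. One of them is not $\pm1$; let $q$ be a prime factor of it. Then $q\nmid m$, so $P$ has a simple root modulo $q$. Hensel's lemma embeds $K$ in $\Q_q$.
\end{proof}

We use adelic Hilbert modular forms; a reference for the facts below is \cite[\S\S1--3]{Sh}. Let $G=\PGL_2$. Let $\A$ be the adele ring of $K$, let $\fd$ be the different, and let $\mathbf K_0(\fn)\subseteq G(\A_f)$ be the usual compact open subgroup.

For even $k\geq 2$, let $M_k(\fn)$ be the space of functions $F$ on $G(K)\backslash G(\A)/\mathbf K_0(\fn)$ such that, for each $g\in G(\A_f)$,
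\[
F(g_\infty g)=j(g_\infty,\mathbf i)^{-k}F_g(g_\infty\mathbf i)\qquad(g_\infty\in\PSL_2(\R)^n)
\]
with $F_g$ holomorphic on $\HH^n$. Here $\mathbf i=(i,\dots,i)$, and $j$ is the product of the usual automorphy factors. By Koecher's principle, no condition at the cusps is needed. Meromorphic forms are defined in the same way, and $S_k(\fn)$ denotes the cusp forms.

Write $[y,x]=\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)$. Let $\mathcal P$ be the group of these matrices with $x\in\A$, $y\in\A^\times$ and $y_\infty$ totally positive. Let $M_k^0(\fn)\supseteq S_k(\fn)$ consist of the forms whose Fourier expansion on $\mathcal P$ has no constant term. For such $F$,
\begin{equation}\label{eq:fourier}
F([y,x])=|y|^{k/2}\sum_{\nu\in K_+}c_F(\nu y\fd)\,\psi(\nu x)\,e^{-2\pi\tr(\nu y_\infty)}.
\end{equation}
Here $K_+$ is the set of totally positive elements of $K$, and $\psi$ is the standard character of $\A/K$. We write $y$ also for the associated fractional ideal. The function $c_F$ vanishes on non-integral ideals.

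We call $F$ \emph{integral} if $c_F$ is $\Z$-valued. Congruences between forms refer to their coefficients. A statement about coefficients holds \emph{up to $X$} if it holds for all ideals of norm at most $X$.

\subsubsection*{Components}
The components of the Hilbert modular variety are indexed by the \emph{genera}, that is, the cosets of the squares in the narrow class group. The point $[y,x]$ lies on the component indexed by the genus of $y\fd$. Restricting $F$ to the component $\cG$ amounts to setting $c_F$ to zero outside $\cG$.

We write $M_k^0(\fn,\cG)$ and $S_k(\fn,\cG)$ for the forms supported on that component. We have $S_k(\fn,\cG)=S_k(\Gamma)$ for a group $\Gamma\subset G(K)$ that is independent of $k$ and commensurable with $\PSL_2(\OO)$.

\subsubsection*{Products}
From \eqref{eq:fourier} we get $c_{FF'}=c_F*c_{F'}$, where
\begin{equation}\label{eq:conv}
(c*c')(\fm):=\sum_{\substack{\xi\in\fm^{-1}\\ \xi,\,1-\xi\in K_+}}c(\xi\fm)\,c'((1-\xi)\fm).
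\end{equation}
The ideals on the right have norm less than $\N\fm$ and lie in the narrow class of $\fm$. The sum has at most $2^n\N\fm$ terms, since a half-open cube of side $\N\fm^{-1/n}$ contains at most one element of $\fm^{-1}$.

The $\F_\ell$-valued functions on the integral ideals in one narrow class have no zero divisors under $*$. To see this, fix $\fm$ in the class and identify $c$ with the formal series having coefficient $c(\nu\fm)$ at the frequency $\nu$. Order the frequencies by a generic linear form with positive coefficients, and compare lowest terms.

\subsubsection*{Hecke operators}
For $\fq\nmid\fn$, let $\varpi$ be a uniformizer at $\fq$. Let $t_0,\dots,t_{\N\fq}\in\mathcal P$ be the elements $[\varpi^{-1},0]$ and $[\varpi,u]$, with $u$ running over representatives of $\OO_\fq/\fq$. Then
\begin{gather*}
T_\fq F(g)=\N\fq^{k/2-1}\sum_j F(gt_j),\\
c_{T_\fq F}(\fm)=c_F(\fm\fq)+\N\fq^{k-1}c_F(\fm\fq^{-1}).
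\end{gather*}
For an integral ideal $\fe$, a suitable multiple $V_\fe F$ of a right translate of $F$ has level $\fn\fe$ and coefficients $c_F(\fm\fe^{-1})$.

The space $S_k(\fn)$ is spanned by the forms $V_\fe f$, with $f$ a newform of level dividing $\fn\fe^{-1}$. For fixed $k$, the coefficients of a newform are algebraic integers with $|c_f(\fm)|\leq\N\fm^{O(1)}$. If $\fq$ divides its level, then $c_f(\fq)\in\{0,\pm\N\fq^{k/2-1}\}$. The group $\Aut(\CC)$ acts on $M_k^0(\fn)$ and on $S_k(\fn)$ through the coefficients, and it permutes the newforms of each level.

Finally, let $F\in M_k(\fn)$ be an eigenform for all $T_\fq$ with $\fq\nmid\fn$. Its eigenvalues $a_\fq(F)$ are those of a newform or of an Eisenstein series. In the second case they equal $\chi(\fq)+\chi(\fq)^{-1}\N\fq^{k-1}$ for a character $\chi$ of finite order. Remove the Euler factors at the primes dividing $2\fn$ from that newform or Eisenstein series. This also removes any constant term, and gives a form
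\begin{equation}\label{eq:flat}
F^\flat\in M_k^0\bigl((2\fn)^3\bigr).
\end{equation}
Its coefficients vanish on ideals not prime to $2\fn$. The others are obtained from the $a_\fq(F)$ by the Hecke relations, with $c_{F^\flat}(\OO)=1$.

\section{A uniform Sturm bound}\label{sec:sturm}

Burgos Gil and Pacetti \cite{BP} proved explicit Sturm bounds over real quadratic fields. We need a bound that is polynomial in all parameters and that sees each narrow class separately. The proof follows Siegel's maximum principle argument. In this section the weight varies, and implied constants depend only on $n$.

\begin{proposition}\label{prop:sturm}
Let $F\in M_k^0(\fn,\cG)$ be nonzero, and let $\cC\subseteq\cG$ be a narrow class. Then $c_F(\fm)\neq0$ for some $\fm\in\cC$ with $\N\fm\leq(kQ)^{O(1)}$.
\end{proposition}

We first treat level one.

\begin{lemma}\label{lem:levelone}
If $F\in M_k^0(\OO)$ and $c_F$ vanishes up to $k^nD^2$, then $F=0$.
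\end{lemma}

\begin{proof}
At level one $F$ is cuspidal, so $M:=\sup|F|$ is finite.

Let $g\in\GL_2(\A)$. The row vectors $vg_\infty$, with $v\in K^2$ and $vg_f\in\widehat\OO^2$, form a lattice in $(\R^2)^n$ of covolume $D|\det g|$. Apply Minkowski's theorem to a product of discs. We find $v\neq0$ whose adelic height satisfies $\|vg\|^2\leq(4/\pi)^nD|\det g|$. Choose $\gamma\in\GL_2(K)$ with bottom row $v$ and with $\det(\gamma g_\infty)$ totally positive. The Iwasawa decomposition of $\gamma g$ gives $|F(g)|=|F([y,x])|$, where
\[
|y|=|\det g|/\|vg\|^2\geq(\pi/4)^nD^{-1}.
\]

Every frequency $\nu$ occurring in \eqref{eq:fourier} satisfies
\[
\N(\nu y_\infty)=\N(\nu y\fd)\,|y|/D\geq(\pi k/4)^n .
\]
Hence $\tr(\nu y_\infty)\geq\omega:=\pi nk/4$. For $t\in\HH$, put
\[
u(t)=\sum_\nu c_F(\nu y\fd)\psi(\nu x)e^{2\pi it\tr(\nu y_\infty)}.
\]
By \eqref{eq:fourier}, we have $|y|^{k/2}|u(t)|\leq M(\mathrm{Im}\,t)^{-nk/2}$. The function $u(t)e^{-2\pi i\omega t}$ is bounded on $\mathrm{Im}\,t\geq1/2$. The maximum principle on this half-plane yields
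\[
|F(g)|=|y|^{k/2}|u(i)|\leq2^{nk/2}e^{-\pi\omega}M\leq M/2 .
\]
Since $g$ was arbitrary, $M=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sturm}]
Suppose that $c_F$ vanishes on $\cC$ up to $X$. The narrow class of the square of an ideal depends only on its ordinary class. So the squares in the narrow class group have integral representatives $\fe$ with $\N\fe\leq D$. Form
\[
\Pi(g)=\prod_\fe\ \prod_{\delta\in\mathbf K_0(\OO)/\mathbf K_0(\fn\fe)}(V_\fe F)(g\delta).
\]
This has level one and weight at most $kQ^{O(1)}$. Every factor is supported on the component $\cG$ and is a nonzero holomorphic form there. Hence $\Pi\neq0$.

Given $y$ with $y\fd\in\cG$, choose $\fe$ with $y\fd\fe^{-1}\in\cC$. At $[y,x]$, the factor $V_\fe F$ involves only frequencies with $\N(\nu y\fd)>X$. The frequencies of the other factors are totally positive or zero, and adding such a frequency cannot decrease the norm. Thus $\Pi$ has no constant term, and $c_\Pi$ vanishes up to $X$. Lemma \ref{lem:levelone} gives $X\leq(kQ)^{O(1)}$.
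\end{proof}

\section{Small multipliers}\label{sec:mult}

From now on the weight $k$ is fixed.

\begin{proposition}\label{prop:mult}
There is an even integer $\kappa=O(1)$ with the following property. Let $\varphi\in M_k^0(\fn)$ be integral, let $\ell$ be a prime, and let $X\geq Q$. Then there are integral forms $h\in S_\kappa(\fn)$ and $h'\in S_{\kappa+k}(\fn)$ such that
\begin{enumerate}[\upshape(i)]
\item $h$ is nonzero on every component;
\item $h'\equiv\varphi h\pmod\ell$;
\item $|c_h(\fm)|\leq X^{O(1)}$ and $|c_{h'}(\fm)|\leq\ell/4$ whenever $\N\fm\leq X$.
\end{enumerate}
\end{proposition}

No bound on the coefficients of $\varphi$ is assumed. The proof needs two lemmas.

\begin{lemma}\label{lem:basis}
For even $\kappa=O(1)$, the space $S_\kappa(\fn,\cG)$ has dimension at most $Q^{O(1)}$. It has a basis of integral forms $F$ with $|c_F(\fm)|\leq(Q\,\N\fm)^{O(1)}$.
\end{lemma}

\begin{proof}
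By Proposition \ref{prop:sturm}, a form is determined by its coefficients up to some $Y=Q^{O(1)}$. This bounds the dimension.

Let $f$ run over the newforms of weight $\kappa$ and a given level dividing $\fn$. The vectors $(c_f(\fm))_{\N\fm\leq Y}$ are linearly independent. Hence the trace forms $\sum_fc_f(\fm)f$, for $\N\fm\leq Y$, have the same span as the $f$. Their coefficients are algebraic integers fixed by $\Aut(\CC)$, and they satisfy the stated bound. Applying the operators $V_\fe$ and restricting to $\cG$ gives a spanning set of the required kind.
\end{proof}

\begin{lemma}\label{lem:dim}
There is a positive multiple $w=O(1)$ of $k$ such that
\[
0<\dim S_{3w}(\fn,\cG)\leq(1+3^n)\dim S_{2w}(\fn,\cG).
\]
\end{lemma}

\begin{proof}
Shimizu's formula \cite{Sz} (see also \cite[Ch.~II]{Fr}) states that, for even $\kappa>2$,
\[
\dim S_\kappa(\Gamma)=A(\kappa-1)^n+e(\kappa)+A'.
\]
Here $A>0$ and the cusp term $A'$ are independent of $\kappa$. The elliptic term $e(\kappa)$ depends only on the residues of $\kappa/2$ modulo the orders of the torsion elements of $\Gamma$.

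If $G(K)$ has an element of order $m$, then $\cos(2\pi/m)\in K$, so $m=O(1)$. Choose $w=O(1)$ divisible by $2k$ and by all such $2m$. Then $d_j:=\dim S_{jw}(\Gamma)$ equals $A(jw-1)^n$ plus a constant, for all $j\geq1$. Therefore
\[
d_2\geq d_2-d_1\geq Aw^n>0,\qquad 0\leq d_3-d_2\leq A(3w)^n\leq3^nd_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
Take $\kappa=2w$. We construct $h$ and $h'$ on each component $\cG$ and add the results. Let $F_1,\dots,F_d$ and $F'_1,\dots,F'_{d'}$ be the bases of $S_\kappa(\fn,\cG)$ and $S_{\kappa+k}(\fn,\cG)$ given by Lemma \ref{lem:basis}. Their coefficients up to $X$ are bounded by an integer $H=X^{O(1)}$. By Lemma \ref{lem:dim}, $d\geq1$.

If $\varphi$ vanishes on $\cG$, take $h=F_1$ and $h'=0$. Otherwise, multiplication by $\varphi^{w/k-1}$ embeds $S_{\kappa+k}(\fn,\cG)$ in $S_{3w}(\fn,\cG)$. Hence $1\leq d'\leq(1+3^n)d$.

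For $u\in\Z^d$, write
\[
\frac{\varphi}{\ell}\sum_iu_iF_i=\sum_j\theta_j(u)F'_j .
\]
The $\theta_j$ are real linear forms in $u$. Put $L=4d'H$ and $R=L^{1+3^n}$. Divide $(\R/\Z)^{d'}$ into $L^{d'}$ cubes of side $1/L$. Since $(R+1)^d>L^{d'}$, two points of $\{0,\dots,R\}^d$ have images under $\theta$ in the same cube. Their difference is a nonzero $u\in\Z^d$ with $|u_i|\leq R$, and there are integers $m_j$ with $|\theta_j(u)-m_j|\leq1/L$. Set
\[
h=\sum_iu_iF_i,\qquad h'=\varphi h-\ell\sum_jm_jF'_j=\ell\sum_j(\theta_j(u)-m_j)F'_j .
\]
Up to $X$, we have $|c_h|\leq dRH=X^{O(1)}$ and $|c_{h'}|\leq\ell d'H/L=\ell/4$.
\end{proof}

Suppose that $X$ exceeds the bound of Proposition \ref{prop:sturm} in weight $\kappa$, and that $\ell$ exceeds the bound for $c_h$ in (iii). Then $c_h$ is nonzero modulo $\ell$ on every narrow class. Since there are no zero divisors within a class, (ii) gives
\begin{equation}\label{eq:cancel}
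h'=0\quad\Longrightarrow\quad\varphi\equiv0\pmod\ell .
\end{equation}
We deduce a Sturm bound modulo large primes.

\begin{corollary}\label{cor:modsturm}
There are constants $C',C''=O(1)$ with the following property. Let $\ell>Q^{C''}$ be prime, and let $\varphi\in M_k^0(\fn)$ be integral. If $\varphi\equiv0\pmod\ell$ up to $Q^{C'}$, then $\varphi\equiv0\pmod\ell$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:mult} with $X=Q^{C'}$. By (ii) and \eqref{eq:conv}, $c_{h'}$ is divisible by $\ell$ up to $X$. By (iii), it vanishes up to $X$. For $C'$ large, Proposition \ref{prop:sturm} gives $h'=0$. For $C''$ large, we may then apply \eqref{eq:cancel}.
\end{proof}

\section{Meromorphic eigenforms}\label{sec:mero}

The result of this section is purely qualitative.

\begin{proposition}\label{prop:mero}
Let $h\in M_\kappa(\fn)$ be nonzero on every component, let $h'\in M_{\kappa+k}(\fn)$, and put $\Phi=h'/h$. Let $\fq\nmid\fn$ be a prime with $K_\fq=\Q_q$. If $\Phi$ is an eigenfunction of $T_\fq$, then $\Phi\in M_k(\fn)$.
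\end{proposition}

\begin{proof}
Let $\cT=G(K_\fq)/G(\OO_\fq)$ be the Bruhat--Tits tree. Fix $g\in G(\A_f)$ with trivial component at $\fq$. For a vertex $v=tG(\OO_\fq)$, put $\Phi_v=\Phi_{gt}$ and $h_v=h_{gt}$. We must show that every $\Phi_v$ is holomorphic on $\HH^n$. The Hecke relation says that, for some constant $\beta$,
\begin{equation}\label{eq:tree}
\sum_{v\sim u}\Phi_v=\beta\,\Phi_u\qquad(u\in\cT).
\end{equation}

Let $\Lambda$ be the group of $\gamma\in G(K)$ that have totally positive determinant and lie in $g\mathbf K_0(\fn)g^{-1}$ at all finite places other than $\fq$. Then
\[
\Phi_{\gamma v}(\gamma z)=j(\gamma,z)^k\Phi_v(z)\qquad(\gamma\in\Lambda).
\]
By strong approximation for $\SL_2$, the group $\Lambda$ has at most two orbits on the vertices of $\cT$. Each stabilizer $\Lambda_v$ is commensurable with $\PSL_2(\OO)$.

Suppose that some $\Phi_v$ has a pole along an irreducible analytic hypersurface $Z\subset\HH^n$. Let $\Delta\subseteq\Lambda$ be the stabilizer of $Z$, and put
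\[
\mathcal A=\{v\in\cT:\Phi_v\text{ has a pole along }Z\}.
\]
This set is nonempty and $\Delta$-invariant. We derive a contradiction in four steps.

\emph{Step 1: finiteness.} The divisor of $h_v$ on $\Lambda_v\backslash\HH^n$ is algebraic \cite{BB}, so it has finitely many irreducible components. The analytic components lying above any one of them are permuted transitively by $\Lambda_v$. Hence the pairs $(v,Z')$, with $Z'$ a polar component of $\Phi_v$, form finitely many $\Lambda$-orbits. It follows that $\Delta\backslash\mathcal A$ is finite.

Algebraic subvarieties of $\Lambda_v\backslash\HH^n$ have finite volume for the invariant K\"ahler metric, because that metric has Poincar\'e growth at the boundary \cite{Mu}. So $(\Delta\cap\Lambda_v)\backslash Z$ has finite volume for each $v\in\mathcal A$.

\emph{Step 2: the action on the tree.} Let $v\in\mathcal A$, and let $u$ be a neighbour of $v$. By \eqref{eq:tree}, either $u$ or another neighbour of $u$ lies in $\mathcal A$. So every branch of $\cT$ at $v$ meets $\mathcal A$. This has two consequences.

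First, $\Delta$ preserves no line in $\cT$. If it did, then by Step 1 some $v\in\mathcal A$ would be at maximal distance from the line. There are at least three branches at $v$, and one of them would contain a more distant point of $\mathcal A$.

Second, some geodesic ray contains infinitely many points of $\mathcal A$. The directed edges with origin in $\mathcal A$ form finitely many $\Delta$-orbits. So some $\gamma\in\Delta$ carries one forward edge of the ray to another. Such an element translates along a line, its axis \cite[I.6.4]{Se2}. We fix this $\gamma$.

\emph{Step 3: $\Delta$ is not discrete in $\PSL_2(\R)^n$.} Let $v\in\mathcal A$. No nontrivial power of $\gamma$ fixes $v$, so $\Delta\cap\Lambda_v$ has infinite index in $\Delta$. If $\Delta$ were discrete, then a small ball centred on $Z$ would meet only finitely many of its $\Delta$-translates. The quotient $(\Delta\cap\Lambda_v)\backslash Z$ would then have infinite volume, contrary to Step 1.

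Thus the closure of $\Delta$ has a nonzero Lie algebra $\fh\subseteq\mathfrak{sl}_2(\R)^n$. This closure preserves $Z$. Hence the holomorphic vector fields defined by $\fh_\CC$ are tangent to $Z$ at its smooth points. The algebra $\fh$ is stable under $\Ad(\Delta)$.

\emph{Step 4: the Lie algebra.} Put $s=\tr(\gamma)^2/\det(\gamma)\in K$. It is integral away from $\fq$. It is not integral at $\fq$, because $\gamma$ acts on $\cT$ by a translation. So $\fq$ is the only prime of $K$ above the prime of $\Q(s)$ below it. Since $K_\fq=\Q_q$, this forces $\Q(s)=K$.

Let $\sigma_1,\dots,\sigma_n$ be the real embeddings of $K$. On the $j$th factor of $\mathfrak{sl}_2(\CC)^n$, the operator $\Ad(\gamma)$ has eigenvalues $\eta_j,1,\eta_j^{-1}$, where
\[
\eta_j+\eta_j^{-1}+2=\sigma_j(s).
\]
The numbers $\sigma_j(s)$ are distinct and irrational. So the $2n$ numbers $\eta_j^{\pm1}$ are distinct and different from $1$. There are therefore two cases: either $\fh_\CC$ contains a nonzero element of a single factor, or $\Ad(\gamma)$ is trivial on $\fh$.

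In the first case, a vector field $r(z_j)\,\partial/\partial z_j$ is tangent to $Z$, where $r$ is a nonzero polynomial. Then either $z_j$ is constant on $Z$, or $\partial/\partial z_j$ is tangent to $Z$. Either way, since $n\geq2$, the hypersurface $Z$ contains a half-plane on which one coordinate varies and the others are fixed. Let $v\in\mathcal A$. The irreducible lattice $\Lambda_v$ projects densely to any $n-1$ factors, so the $\Lambda_v$-orbit of this half-plane is dense in $\HH^n$. The form $h_v$ vanishes on that orbit. Hence $h_v=0$, a contradiction.

In the second case, choose a factor on which $\fh$ has nonzero projection. That projection is spanned by the traceless part of $\sigma_j(\gamma)$, and it is stable under $\Ad(\Delta)$. So every element of $\Delta$ conjugates $\gamma$ to $\gamma^{\pm1}$. Then $\Delta$ preserves the axis of $\gamma$, contrary to Step 2.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

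We use parameters $Y=Q^{C_0}$ and $X=Q^{C_1}$. We choose $C_0$ large, then $C_1$ large in terms of $C_0$, and finally $C$ large in terms of $C_1$. In particular, $X<\ell$.

Put $b_\fq=0$ for $\fq\mid\ell$. Define a multiplicative function $b$ on ideals by
\[
\sum_{j\geq0}b(\fq^j)T^j=\begin{cases}(1-b_\fq T+\N\fq^{k-1}T^2)^{-1}&\text{if }\fq\nmid\fn,\\(1-c_f(\fq)T)^{-1}&\text{if }\fq\mid\fn.\end{cases}
\]
Then $b$ is $\Z$-valued and $|b(\fm)|\leq\N\fm^{O(1)}$. Moreover, $c_f(\fm)\equiv b(\fm)\pmod\fl$ for all $\fm$ prime to $\ell$.

Let $\OO_f$ be the ring of integers of $\Q_f$. Choose an $\F_\ell$-linear map $\OO_f/\fl\to\F_\ell$ sending $1$ to $1$, and lift it to a $\Z$-linear map $\tau:\OO_f\to\Z$. This map is a linear combination of the embeddings of $\Q_f$. So applying $\tau$ to the coefficients of $f$ gives an integral form $\varphi\in S_k(\fn)$. It satisfies $c_\varphi(\fm)\equiv b(\fm)\pmod\ell$ for $\fm$ prime to $\ell$.

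Let $h$ and $h'$ be given by Proposition \ref{prop:mult}. Since $c_\varphi(\OO)\equiv1\pmod \ell$, we have $h'\neq0$ by \eqref{eq:cancel}. Up to $X$, we have
\[
c_{h'}\equiv c_h*b\pmod\ell,\qquad|c_{h'}|\leq\ell/4,\qquad|c_h*b|\leq X^{O(1)}\leq\ell/4 .
\]
Therefore
\begin{equation}\label{eq:exact}
c_{h'}=c_h*b\quad\text{up to }X.
\end{equation}
Put $\Phi=h'/h$.

\begin{lemma}\label{lem:hecke}
We have $T_\fq\Phi=b_\fq\Phi$ for all $\fq\nmid\fn$ with $\N\fq\leq Y$.
\end{lemma}

\begin{proof}
Multiplying $(T_\fq\Phi-b_\fq\Phi)(g)$ by $h(g)\prod_ih(gt_i)$ gives
\[
\Theta(g)=\N\fq^{k/2-1}h(g)\sum_jh'(gt_j)\prod_{i\neq j}h(gt_i)-b_\fq h'(g)\prod_ih(gt_i).
\]
This is a cusp form of level $\fn$ and weight $\kappa(\N\fq+2)+k=O(Y)$. We must show that it vanishes.

Let $B$ be the function on $\mathcal P$ given by the series \eqref{eq:fourier} with coefficients $b$. Since each $t_j$ lies in $\mathcal P$, the function $T_\fq B$ is defined on $\mathcal P$, and it equals $b_\fq B$. So, on $\mathcal P$, the formula for $\Theta$ remains valid with $h'$ replaced by $R:=h'-hB$.

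By \eqref{eq:exact}, the coefficients of $R$ vanish up to $X$. Hence, at $g=[y,x]$, the functions $R(g)$ and $R(gt_j)$ involve only frequencies with $\N(\nu y\fd)>X/\N\fq$. The other factors have totally positive frequencies. So $c_\Theta$ vanishes up to $X/Y$. For $C_1$ large in terms of $C_0$, Proposition \ref{prop:sturm} gives $\Theta=0$.
\end{proof}

For $C_0$ large, Lemma \ref{lem:hecke} applies to the prime of Lemma \ref{lem:aux}. By Proposition \ref{prop:mero}, $\Phi$ is a nonzero element of $M_k(\fn)$. The Hecke operators commute. So $M_k(\fn)$ contains an eigenform $f_0$ for all $T_\fq$, $\fq\nmid\fn$, with
\begin{equation}\label{eq:small}
a_\fq(f_0)=b_\fq\qquad(\fq\nmid\fn,\ \N\fq\leq Y).
\end{equation}

It remains to treat the larger primes. We may assume $Y\geq2^n$, so these are odd. We use the forms \eqref{eq:flat}.

By \eqref{eq:small}, the coefficients of $f_0^\flat$ up to $Y$ are rational. Proposition \ref{prop:sturm} shows that $f_0^\flat$ equals each of its conjugates under $\Aut(\CC)$. Its coefficients are algebraic integers, so $f_0^\flat$ is integral. Thus $a_\fq(f_0)\in\Z$ for all $\fq\nmid\fn$.

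The integral form $\tau(f^\flat)-f_0^\flat$ vanishes modulo $\ell$ up to $Y$. By Corollary \ref{cor:modsturm} at level $(2\fn)^3$, it vanishes modulo $\ell$ identically. Hence $a_\fq(f_0)\equiv b_\fq\pmod\ell$ for all $\fq\nmid\fn\ell$.

The representation $\bar\rho_{f,\fl}$ is odd and irreducible, so it is absolutely irreducible. By the theorems of Chebotarev and Brauer--Nesbitt, the eigenvalues of $f_0$ cannot be those of an Eisenstein series. They are therefore those of a newform of level dividing $\fn$. This newform is rational by strong multiplicity one. \qed

\section{Proof of Theorem B}\label{sec:B}

In this section $k=2$, so implied constants depend only on $n$. We begin with a polynomial bound for irreducibility.

\begin{proposition}\label{prop:irred}
There is a constant $C=O(1)$ with the following property. If $p>D^C$ is prime and $E/K$ is an elliptic curve that is semistable at the primes above $p$, then $\bar\rho_{E,p}$ is irreducible.
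\end{proposition}

\begin{proof}
Suppose that $E$ has a $K$-rational subgroup of order $p$, on which the Galois group acts by a character $\vartheta$. Fix a prime $\fp$ of $\overline\Q$ above $p$. Since $p>D$, the prime $p$ is unramified in $K$. We use three known facts. The first two are due to Momose and David \cite{Mo,Da}; see also \cite[\S2]{FS2} and \cite[\S2]{BD}.
\begin{enumerate}[(a)]
\item The character $\vartheta^{12}$ is unramified outside $p$. There is a set $\Sigma$ of embeddings $K\to\overline\Q$ such that, for all $\alpha\in\OO$ prime to $p$,
\[
\prod_\fq\vartheta^{12}(\mathrm{Frob}_\fq)^{v_\fq(\alpha)}\equiv\prod_{\sigma\in\Sigma}\sigma(\alpha)^{12}\pmod\fp .
\]
\item For $\fq\nmid p$, we have $\vartheta^{12}(\mathrm{Frob}_\fq)\equiv\beta_\fq^{12}\pmod\fp$. Here $\beta_\fq$ is $1$, or $\N\fq$, or a root of $T^2-aT+\N\fq$ for an integer $a$ with $a^2\leq4\N\fq$.
\item If $\Sigma$ is empty or contains every embedding, then $p\leq(3^{12n}+1)^{2^n}$. This is a theorem of Banwait and Derickx \cite[Thm 1.2(b)]{BD}.
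\end{enumerate}

By (c), we may assume that $\Sigma$ is a nonempty proper subset. It then has a Galois translate $\Sigma'\neq\Sigma$. The equation
\begin{equation}\label{eq:avoid}
\prod_{\sigma\in\Sigma}(t+\sigma\alpha_0)=\prod_{\sigma\in\Sigma'}(t+\sigma\alpha_0)
\end{equation}
has at most $n$ solutions $t$, since its two sides are distinct polynomials.

Let $T$ be a large fixed power of $D$. The polynomial \eqref{eq:P} has at most $n$ roots modulo any prime. By the fundamental lemma of sieve theory \cite[Thm 2.5]{HR}, there is $\delta=\delta(n)>0$ such that, for $\gg T/(\log T)^n$ integers $t\in[T,2T]$, the value $P(t)$ has no prime factor in $(n,T^\delta]$. Choose such a $t$ that does not satisfy \eqref{eq:avoid}, and put $\alpha=t+\alpha_0$. Then $\alpha$ is totally positive, its norm is at most $(3T)^n<p$, and it has $O(1)$ distinct prime factors.

Consider the algebraic integers
\[
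\omega_1=\prod_{\sigma\in\Sigma}\sigma(\alpha)^{12},\qquad\omega_2=\prod_\fq\beta_\fq^{12v_\fq(\alpha)}.
\]
They lie in a field of degree $O(1)$, their conjugates have size at most $T^{O(1)}$, and they are congruent modulo $\fp$. For $C$ large, taking the norm of their difference shows that $\omega_1=\omega_2$.

By (b), all conjugates of $\omega_2$ have the same absolute value. The same then holds for $\omega_1$. Since $\alpha$ is totally positive, this implies \eqref{eq:avoid}, a contradiction.
\end{proof}

We now follow the strategy of \cite{FS1}, keeping track of the dependence on $D$. Suppose that \eqref{eq:fermat} has a solution with $xyz\neq0$ and $p>D^C$, where $C$ is large. After scaling, we may assume that $x,y,z\in\OO$ and that the ideal $\fg=(x,y,z)$ has norm at most $D^{1/2}$.

Choose nonzero $\xi_1,\xi_2\in\OO$ such that, for every prime $\fq\mid2\fg$,
\[
v_\fq(\xi_1)=1,\qquad v_\fq(\xi_2)\in\{0,1\},\qquad v_\fq(\xi_2)\equiv v_\fq(\fg)\pmod 2 .
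\]
These conditions depend only on residues modulo $(2\N\fg)^2\OO$. Using the basis of $\OO$ from \S\ref{sec:notation}, we may arrange that $|\N\xi_i|\leq D^{O(1)}$.

\subsubsection*{Rational newforms}
For $\xi\in\{1,\xi_2\}$, consider the Frey curve
\[
E_\xi:\ V^2=U(U-\xi x^p)(U+\xi y^p).
\]
Let $\fq$ be an odd prime. By \cite[Lem 3.1]{FS1}, if $v_\fq(\xi\fg)$ is even, then $E_\xi$ is semistable at $\fq$ and $p$ divides the valuation of its minimal discriminant. This applies in particular to all $\fq\mid p$. At the remaining primes, the conductor exponent is $O(1)$.

The curve $E_\xi$ is modular by hypothesis, and $\bar\rho_{E_\xi,p}$ is irreducible by Proposition \ref{prop:irred}. Also, $p$ is unramified in $K$ and $p-1>2n$. Under these conditions, the level lowering theorem of Fujiwara, Jarvis and Rajaei \cite[Thm 7]{FS1} removes from the level every multiplicative prime at which $p$ divides the valuation of the minimal discriminant. So $\bar\rho_{E_\xi,p}$ arises from a newform of weight two whose level has norm at most $D^{O(1)}$.

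By Corollary \ref{cor:kraus}, it arises from a \emph{rational} newform $f_\xi$. The level of $f_\xi$ has norm at most $D^{O(1)}$. An odd prime $\fq$ can divide this level only if $v_\fq(\xi\fg)$ is odd.

\subsubsection*{An elliptic curve}
Write $E=E_1$. Applying (U) to $(\lambda,\mu)=(2,-1)$ shows that $K$ has a prime of norm $2$. Let $\fP$ be any such prime. After scaling locally to make $x,y,z$ coprime at $\fP$, exactly one of them is divisible by $\fP$. Hence
\[
v_\fP(j(E))=8v_\fP(2)-2pm\qquad\text{for some }m\geq1 .
\]
This is negative and prime to $p$.

For any elliptic curve and any prime not above $p$, the image of inertia modulo $p$ has order divisible by $p$ if and only if the valuation of $j$ is negative and prime to $p$ \cite[Lem 3.4]{FS1}. So $p$ divides $\#\bar\rho_{E,p}(I_\fP)$. Moreover, $E$ has potentially multiplicative reduction at $\fP$, and $p\nmid\N\fP\pm1$.

These three conditions are the hypotheses of \cite[Cor 2.2]{FS1}. That result provides an elliptic curve $E'/K$ with the same conductor and $L$-function as $f_1$. We have $\bar\rho_{E',p}\cong\bar\rho_{E,p}$, so the criterion on inertia gives
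\begin{equation}\label{eq:jneg}
v_\fP(j(E'))<0\qquad\text{for every prime $\fP$ of norm $2$}.
\end{equation}
This property is invariant under isogeny.

\subsubsection*{Two-torsion}
Let $L=K(E'[4],\sqrt{\xi_1})$. This field has degree $O(1)$ and is ramified over $\Q$ only at primes dividing $D\,\N\xi_1$. Its discriminant is therefore at most $D^{O(1)}$ in absolute value. By Lagarias, Montgomery and Odlyzko \cite[Thm 1.1]{LMO}, every conjugacy class in $\Gal(L/K)$ is the Frobenius class of a prime $\fq$ that is unramified in $L$ and has $\N\fq\leq D^{O(1)}$.

Such a prime does not divide $2\fg$, by the choice of $\xi_1$. Let $b_\fq$ be the integer \eqref{eq:bq} for $E$. Then $a_\fq(E')\equiv b_\fq\pmod p$, and both sides are at most $\N\fq+1<p/2$ in size. So they are equal.

The number $\N\fq+1-b_\fq$ equals $\#E(\F_\fq)$, or $0$, or $2(\N\fq+1)$. Since $E$ has full $2$-torsion, it is divisible by $4$ in each case. Thus $\det(1-\sigma)$ vanishes on $E'[4]$ for every $\sigma\in\Gal(L/K)$. It follows that $4$ divides $\#E'(\F_\fq)$ for all but finitely many primes $\fq$.

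By a theorem of Katz \cite[Thm 2]{Ka}, some curve isogenous to $E'$ over $K$ has a torsion subgroup of order divisible by $4$. If that curve has a point of order $4$, then its quotient by twice that point has full $2$-torsion. We may therefore assume that $E'$ has full $2$-torsion over $K$.

\subsubsection*{Reduction at odd primes}
The curve $E'$ has good reduction at odd primes not dividing $\fg$. To treat the others, let $f'$ be the newform attached to the quadratic twist of $E'$ by $\xi_2$.

The rational newforms $f'$ and $f_{\xi_2}$ have levels of norm at most $D^{O(1)}$, and their mod $p$ representations are isomorphic. So their eigenvalues agree at all good primes with $\N\fq+1<p/2$. Apply Proposition \ref{prop:sturm} to the difference of the forms \eqref{eq:flat} at a common level. With strong multiplicity one, this gives $f'=f_{\xi_2}$.

No odd prime dividing $\fg$ divides the level of $f_{\xi_2}$. Hence $E'$ has potentially good reduction at these primes, and $j(E')\in\OO[1/2]$.

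\subsubsection*{Conclusion}
Let $\lambda\in K$ be a Legendre parameter of $E'$, and put $\mu=1-\lambda$. Then
\[
j(E')=2^8\,\frac{(1-\lambda\mu)^3}{(\lambda\mu)^2}.
\]
Both $\lambda$ and $\mu$ are roots of
\[
(T^2-T+1)^3-2^{-8}j(E')\,T^2(1-T)^2 .
\]
This polynomial is monic over $\OO[1/2]$ with constant term $1$. So $\lambda,\mu\in\OO[1/2]^\times$.

By (U), there is a prime $\fP$ of norm $2$ for which $m:=\max(|v_\fP(\lambda)|,|v_\fP(\mu)|)$ is at most $4v_\fP(2)$. Since $\lambda+\mu=1$, the valuation $v_\fP(\lambda\mu)$ is $m$ or $-2m$. In both cases,
\[
v_\fP(j(E'))\geq8v_\fP(2)-2m\geq0 .
\]
This contradicts \eqref{eq:jneg} and proves Theorem B. \qed

\end{document}
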